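\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\SC}{\mathbf{SC}}
\newcommand{\CF}{\mathbf{CF}}
\newcommand{\NC}{\mathbf{\Pi}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bm}{\mathbf{m}}
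\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\arc}[1]{\overset{#1}{\frown}}

\begin{document}

\title{Positive and integral characteristic maps\\ for the supercharacters of the unitriangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superclass functions of the finite unitriangular groups form a Hopf algebra, known to be isomorphic over $\CC$ to a colored version of the symmetric functions in noncommuting variables. We strengthen this in two ways. An analogue of the Frobenius characteristic gives an isomorphism under which every supercharacter has nonnegative integer coefficients, and the two Hopf algebras are already isomorphic over $\ZZ$. We then take up the suggestion of Aguiar et al.\ that some isomorphism makes the supercharacters Schur positive. No isomorphism over $\ZZ$ does so. On the other hand, for each $k$ there is an isomorphism over $\QQ$ that does so for all supercharacters whose arcs have length at most $k$.
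\end{abstract}

\section{Introduction}

A characteristic map is most useful when it remembers which class functions are characters. The model is the Frobenius characteristic of the symmetric groups \cite{Ge,Mac,Ze}. It is an isomorphism of Hopf algebras, it is defined over $\ZZ$, and it carries characters to Schur positive functions. Aguiar et al.\ \cite{AIM} found a counterpart of the first property for the supercharacters of the unitriangular groups. This paper is about the other two. All morphisms of Hopf algebras below are graded.

\subsection{Counting fixed vectors}

Let $\UT_n(q)$ be the group of unipotent upper triangular $n\times n$ matrices over $\FF_q$, and let $\SC$ be the Hopf algebra of superclass functions of these groups. It has a basis of supercharacters $\chi^\lambda$ and a basis of superclass indicators $\kappa_\mu$. For $q=2$ both are indexed by set partitions, and the main theorem of \cite{AIM} states that $\kappa_\mu\mapsto\bm_\mu$ is an isomorphism from $\SC$ to the Hopf algebra $\NC$ of symmetric functions in noncommuting variables. For general $q$ the target is a colored algebra $\NC^{(q-1)}$, with a basis $\bk_\mu$ in place of the monomial basis $\bm_\mu$.

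That isomorphism records the values of a class function, so it sends $\chi^{12}$ to $\bm_{1|2}-\bm_{12}$. It is not positive, and it does not match the integral forms of the two algebras. Its authors note that it is not canonical and that they have no good interpretation for the images of the supercharacters \cite[Remark (a) after Corollary 3.3]{AIM}.

For the symmetric group, the coefficient of $m_\mu$ in the characteristic of a module is the dimension of the space fixed by a Young subgroup. We use the same recipe. For a set partition $\pi$, let $\UT_\pi$ consist of the matrices $u$ with $u_{ij}=0$ whenever $i$ and $j$ lie in different blocks. If $q=2$ and $\chi$ is the character of a module $V$, put
\begin{equation}\label{IntroCh}
\ch(\chi)=\sum_{\pi}\dim\big(V^{\UT_\pi}\big)\,\bm_\pi .
\end{equation}
For general $q$, the trivial character of $\UT_\pi$ is replaced by a sum of linear characters (Section \ref{SecCh}).

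\medskip
\noindent\textbf{Theorem \ref{Positive}.} \emph{For every $q$, the map $\ch:\SC\to\NC^{(q-1)}$ is an isomorphism of Hopf algebras that sends each supercharacter to a nonnegative integer combination of the $\bk_\mu$. It is invertible over $\ZZ[1/q]$, and it extends to a Hopf morphism on all class functions that has the same positivity on all characters.}
\medskip

For $q=2$ this map involves no choices, and $\ch(\chi^\lambda)/\chi^\lambda(1)$ is the expected chromatic symmetric function of a random graph (Corollary \ref{Chromatic}).

\subsection{Integrality and Schur positivity}

Write $\SC_\ZZ$ for the $\ZZ$-span of the supercharacters and $\NC^{(q-1)}_\ZZ$ for the $\ZZ$-span of the $\bk_\mu$. Let $\rho:\NC\to\Sym$ be the map that makes the variables commute.

\medskip
\noindent\textbf{Theorem \ref{Integral}.} \emph{For every $q$ there is an isomorphism $\Phi:\SC_\ZZ\to\NC^{(q-1)}_\ZZ$ of Hopf algebras over $\ZZ$. For $q=2$ it can be chosen so that $\rho\circ\Phi=\rho\circ\ch$, and then every $\rho\Phi(\chi^\lambda)$ is a sum of fundamental quasisymmetric functions.}
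\medskip

In the remark cited above, Aguiar et al.\ suggest on the basis of computer experiments that there may be an isomorphism $\Phi$ for which all the $\rho\Phi(\chi^\lambda)$ are Schur positive. Over $\ZZ$ this is false. Let $\One_n$ denote the trivial character of $\UT_n(q)$.

\medskip
\noindent\textbf{Corollary \ref{NoSchur}.} \emph{Let $q=2$. There is no Hopf isomorphism $\Phi:\SC\to\NC$ with $\Phi(\One_1)=\bm_1$ such that every $\rho\Phi(\chi^\lambda)$ is a nonnegative integer combination of Schur functions. In particular, no isomorphism $\SC_\ZZ\to\NC_\ZZ$ makes all supercharacters Schur positive.}
\medskip

The proof shows that Schur positivity forces $\rho\circ\Phi=\rho\circ\ch$, up to the involution $\omega$, and that $\rho\circ\ch$ fails to be Schur positive in degree $72$. In the other direction, the suggestion is correct for arcs of any bounded length, and hence in any finite range of degrees.

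\medskip
\noindent\textbf{Theorem \ref{Bounded}.} \emph{Let $q=2$ and $k\geq1$. There is a Hopf isomorphism $\Phi:\SC\to\NC$, defined over $\QQ$, such that $\rho\Phi(\chi^\lambda)$ is Schur positive whenever all arcs of $\lambda$ have length at most $k$.}
\medskip

We do not settle whether a single isomorphism over $\CC$, subject to no arithmetic condition, can make all supercharacters Schur positive.

Earlier refinements of \cite{AIM} go in other directions. Aguiar, Bergeron and Thiem \cite{ABT} lift the isomorphism to Hopf monoids and define the Hopf structure on all class functions. Bergeron and Thiem \cite{BT} use a coarser supercharacter theory to reach $\NC$ for every $q$. Both keep the correspondence between superclass indicators and monomial functions. Over $\CC$, free cocommutative connected graded Hopf algebras are determined by their dimensions \cite{AT}, and the isomorphisms between them are parametrized in \cite{AGGSZ}. Gagnon \cite{Ga1,Ga2} obtains chromatic quasisymmetric functions and LLT polynomials from characters of $\UT_n(q)$, using a different, noncocommutative coproduct.

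For $q=2$, the map $\rho\circ\ch$ is the universal morphism of \cite{ABS} attached to the character proposed in \cite[Remark (c) after Corollary 3.3]{AIM}, and (\ref{IntroCh}) follows the pattern of the universal morphisms for Hopf monoids in \cite{AM}. What is new in Theorem \ref{Positive} is that this map, and a colored version of it, is an isomorphism. The first assertion of Theorem \ref{Integral} is a short step from the constructions of primitive elements in \cite{BBT,LM}.

Section 2 collects the background. Section 3 constructs the positive and the integral isomorphisms, and Section 4 treats Schur positivity.

\section{Background}

\subsection{Supercharacters of $\UT_n(q)$}

The facts recalled here can be found in \cite[Section 2]{AIM} and \cite{DI}. Let $\fkn_n=\UT_n(q)-1$. Let $\cS_n(q)$ be the collection of sets $\lambda$ of labelled arcs $i\arc{a}j$, with $1\leq i<j\leq n$ and $a\in\FF_q^\times$, in which no two arcs have the same left endpoint or the same right endpoint. The \emph{length} of such an arc is $j-i$. The connected components of $\lambda$ form a set partition $\pi(\lambda)$ of $[n]$, and the arcs join consecutive elements of its blocks. For $q=2$ we identify $\lambda$ with $\pi(\lambda)$. We write $\lambda|\mu$ for the result of placing $\mu$ to the right of $\lambda$. For $n\geq 1$, an element of $\cS_n(q)$ is \emph{atomic} if it is not such a concatenation of two elements of positive size. Every element factors uniquely into atomic ones.

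Let $M_\lambda\in\fkn_n$ have entry $a$ in position $(i,j)$ for each $i\arc{a}j\in\lambda$, and zeros elsewhere. The superclass of type $\mu$ is $1+\UT_n(q)M_\mu\UT_n(q)$. These sets partition $\UT_n(q)$, and their indicator functions $\kappa_\mu$ are a basis of the space $\SC_n$.

Pairs $(L,L')$ of \emph{lower} unitriangular matrices act on $\fkn_n$ by sending $M$ to the strictly upper triangular part of $LML'$. The $M_\lambda$ are orbit representatives, and we denote the orbits by $\cO_\lambda$. Fix a nontrivial homomorphism $\vartheta:\FF_q^+\to\CC^\times$, and put $\vartheta_M(u)=\vartheta(\sum_{i<j}M_{ij}u_{ij})$. The supercharacters are
\begin{equation}\label{Orbit}
\chi^\lambda=\frac{\chi^\lambda(1)}{|\cO_\lambda|}\sum_{M\in\cO_\lambda}\vartheta_M,\qquad\text{where}\qquad \chi^\lambda(1)=\prod_{i\arc{a}j\in\lambda}q^{j-i-1}.
\end{equation}
They are characters, they form an orthogonal basis of $\SC_n$, and each $\langle\chi^\lambda,\chi^\lambda\rangle$ is a power of $q$.

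Let $G(M)$ be the graph on $[n]$ whose edges are the pairs $s<t$ with $M_{st}\neq0$. We will use two immediate consequences of the definitions. First,
\begin{equation}\label{Support}
\text{if $M\in\cO_\lambda$ and $M_{st}\neq0$, then $i\leq s<t\leq j$ for some $i\arc{a}j\in\lambda$.}
\end{equation}
Second, the entries above the diagonal of a uniformly random element of $\UT_\pi$ are independent, so
\begin{equation}\label{Average}
\frac{1}{|\UT_\pi|}\sum_{u\in\UT_\pi}\vartheta_M(u)=\begin{cases}1,&\text{if no edge of $G(M)$ lies in a block of $\pi$,}\\0,&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The Hopf algebras $\SC$ and $\NC^{(q-1)}$}

Let $\CF_n$ be the space of class functions of $\UT_n(q)$. For $\chi\in\CF_k$ and $\psi\in\CF_{n-k}$, the product $\chi\cdot\psi\in\CF_n$ evaluates $\chi$ and $\psi$ on the two diagonal blocks of a matrix. For $A\subseteq[n]$, let $\Delta_A$ be restriction to $\UT_{A|A^c}\cong\UT_{|A|}(q)\times\UT_{n-|A|}(q)$, and let $\Delta=\sum_A\Delta_A$. These operations make $\CF=\bigoplus_n\CF_n$ a cocommutative Hopf algebra \cite{ABT}, and $\SC=\bigoplus_n\SC_n$ is a Hopf subalgebra.

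We have $\chi^\lambda\cdot\chi^\mu=\chi^{\lambda|\mu}$. Moreover, the restriction of a supercharacter to an algebra subgroup, such as $\UT_\pi$, is a nonnegative integer combination of supercharacters \cite[Theorem 6.4]{DI}. Thus $\SC_\ZZ$ is a Hopf algebra over $\ZZ$, freely generated as a ring by the $\chi^\lambda$ with $\lambda$ atomic.

For $\lambda\in\cS_n(q)$ and $A\subseteq[n]$, let $\lambda_A\in\cS_{|A|}(q)$ consist of the arcs with both ends in $A$, relabelled in order. The Hopf algebra $\NC^{(q-1)}$ of \cite[Section 3.2]{AIM} has a basis $\bk_\lambda$ with
\begin{equation}\label{kRules}
\bk_\mu\bk_\nu=\sum_{\lambda_{[k]}=\mu,\ \lambda_{[k]^c}=\nu}\bk_\lambda,\qquad\qquad \Delta(\bk_\lambda)=\sum_{A}\bk_{\lambda_A}\otimes\bk_{\lambda_{A^c}}.
\end{equation}
Here $\mu\in\cS_k(q)$, and $A$ runs over the unions of blocks of $\pi(\lambda)$. The $\kappa_\lambda$ obey the same rules, with the term indexed by $A$ equal to $\Delta_A(\kappa_\lambda)$ \cite[Proposition 3.1]{AIM}.

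For $q=2$ we have $\NC^{(1)}=\NC$ and $\bk_\pi=\bm_\pi$, the sum of all words in which two positions carry the same letter exactly when they lie in the same block of $\pi$. The power sums $\bp_\pi=\sum_{\sigma\geq\pi}\bm_\sigma$, summed over the coarsenings of $\pi$, satisfy $\bp_\pi\bp_\sigma=\bp_{\pi|\sigma}$ and have the same coproduct rule as the $\bm_\pi$ \cite[Section 4.2]{AIM}. The map $\rho:\NC\to\Sym$ is a surjective Hopf morphism with $\rho(\bp_\pi)=\prod_{B\in\pi}p_{|B|}$. Our notation in $\Sym$ is that of \cite{Mac}.

\section{Positive and integral realizations of $\SC$}

We first define $\ch$ for all $q$ and show that it is an isomorphism. We then turn to the integral forms.

\subsection{The characteristic map}\label{SecCh}

Let $\mu\in\cS_n(q)$. If $i\arc{a}j\in\mu$, then $u\mapsto u_{ij}$ is a homomorphism $\UT_{\pi(\mu)}\to\FF_q^+$, because $i$ and $j$ are consecutive in their block. Therefore
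$$\gamma_\mu(u)=\prod_{i\arc{a}j\in\mu}\ \sum_{c\in\FF_q\setminus\{a\}}\vartheta(cu_{ij})$$
is a sum of distinct linear characters of $\UT_{\pi(\mu)}$. For $\chi\in\CF_n$, define
\begin{equation}\label{DefCh}
\ch(\chi)=\sum_{\mu\in\cS_n(q)}c_\mu(\chi)\,\bk_\mu,\qquad\text{where}\qquad c_\mu(\chi)=\big\langle\Res_{\UT_{\pi(\mu)}}\chi,\gamma_\mu\big\rangle.
\end{equation}
For $q=2$ the character $\gamma_\mu$ is trivial, and we recover (\ref{IntroCh}).

\begin{proposition}\label{Morphism}
The map $\ch:\CF\to\NC^{(q-1)}$ is a morphism of Hopf algebras.
\end{proposition}

\begin{proof}
Let $\chi\in\CF_k$, $\psi\in\CF_{n-k}$ and $\lambda\in\cS_n(q)$. The number $c_\lambda(\chi\cdot\psi)$ is the average of $(\chi\cdot\psi)(u)\overline{\gamma_\lambda(u)}$ over $u\in\UT_{\pi(\lambda)}$. Suppose $i\arc{a}j\in\lambda$ with $i\leq k<j$. Then $\chi\cdot\psi$ does not depend on $u_{ij}$, and the factor $\sum_{c\neq a}\vartheta(cu_{ij})$ has average $1$ because $a\neq0$. The two diagonal blocks of $u$ are independent, and they are uniform in the groups attached to $\lambda_{[k]}$ and $\lambda_{[k]^c}$. Hence
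$$c_\lambda(\chi\cdot\psi)=c_{\lambda_{[k]}}(\chi)\,c_{\lambda_{[k]^c}}(\psi).$$
By (\ref{kRules}), this says that $\ch(\chi\cdot\psi)=\ch(\chi)\ch(\psi)$.

Now let $\chi\in\CF_n$, $\mu\in\cS_k(q)$ and $\nu\in\cS_{n-k}(q)$. For $|A|=k$, let $\lambda(A)$ be obtained by placing $\mu$ on $A$ and $\nu$ on $A^c$. The coefficient of $\bk_\mu\otimes\bk_\nu$ in $\Delta(\ch(\chi))$ is $\sum_Ac_{\lambda(A)}(\chi)$. Inside $\UT_{A|A^c}$, the group $\UT_{\pi(\lambda(A))}$ is $\UT_{\pi(\mu)}\times\UT_{\pi(\nu)}$, and $\gamma_{\lambda(A)}$ is $\gamma_\mu\times\gamma_\nu$. So $c_{\lambda(A)}(\chi)=(c_\mu\otimes c_\nu)(\Delta_A\chi)$, and summing over $A$ gives the same coefficient in $(\ch\otimes\ch)(\Delta\chi)$. The unit and counit are clearly preserved.
\end{proof}

\begin{proposition}\label{Triangular}
Let $\mu,\nu\in\cS_n(q)$.
\begin{enumerate}
\item[(a)] If $\pi(\nu)$ does not refine $\pi(\mu)$, then $c_\mu(\kappa_\nu)=0$.
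\item[(b)] If $\pi(\nu)=\pi(\mu)$, then
$$c_\mu(\kappa_\nu)=\prod_{i\arc{a}j\in\mu,\ i\arc{b}j\in\nu}\frac{-\vartheta(-ab)}{q}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\pi=\pi(\mu)$. The superclass type of $u\in\UT_\pi$ can be computed separately in each block, so all its arcs lie in blocks of $\pi$. This proves (a).

In $\UT_r(q)$, the entries $u_{i,i+1}$ are constant on superclasses, and a type has a single block exactly when it has an arc from $i$ to $i+1$ for every $i<r$. So if $\pi(\nu)=\pi$, then $u\in\UT_\pi$ has type $\nu$ if and only if $u_{ij}=b$ for all $i\arc{b}j\in\nu$. Each of these conditions has probability $1/q$, and $\sum_{c\neq a}\vartheta(cb)=-\vartheta(ab)$ for $b\neq0$. This proves (b).
\end{proof}

\begin{theorem}\label{Positive}
For every $q$, the Hopf morphism $\ch$ sends each character of $\UT_n(q)$ to a nonnegative integer combination of the $\bk_\mu$. It restricts to isomorphisms
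$$\SC\longrightarrow\NC^{(q-1)}\qquad\text{and}\qquad \SC_\ZZ\otimes\ZZ[1/q]\longrightarrow\NC^{(q-1)}_\ZZ\otimes\ZZ[1/q].$$
\end{theorem}

\begin{proof}
If $\chi$ is a character, then $c_\mu(\chi)$ is an inner product of two characters, which gives the first assertion.

Let $R$ be the ring generated by $1/q$ and the values of $\vartheta$. The $\chi^\lambda$ take values in $R$, and their norms and $|\UT_n(q)|$ are powers of $q$. By orthogonality, the $\chi^\lambda$ and the $\kappa_\nu$ therefore have the same $R$-span.

By Proposition \ref{Triangular}, the matrix $(c_\mu(\kappa_\nu))$, whose entries lie in $R$, is block triangular. Its diagonal blocks are tensor powers of $(-\vartheta(-ab)/q)_{a,b\in\FF_q^\times}$. This matrix is invertible over $R$, since for $a,c\in\FF_q^\times$,
$$\sum_{b\in\FF_q^\times}\vartheta(-ab)\big(\vartheta(bc)-1\big)=(q\delta_{ac}-1)+1=q\delta_{ac}.$$
Hence the integer matrix $(c_\mu(\chi^\lambda))$ is invertible over $R$, and its inverse has entries in $R\cap\QQ=\ZZ[1/q]$.
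\end{proof}

For a graph $G$ on $[n]$, let $Y_G$ be the sum of the $\bm_\pi$ for which no edge of $G$ lies in a block of $\pi$. This is the chromatic symmetric function in noncommuting variables of Gebhard and Sagan \cite{GS}, and $X_G=\rho(Y_G)$ is Stanley's chromatic symmetric function \cite{St}. Each $X_G$ is a sum of fundamental quasisymmetric functions \cite[Section 3]{St}. Combining (\ref{Orbit}) and (\ref{Average}) gives the following description.

\begin{corollary}\label{Chromatic}
For $q=2$,
$$\ch(\chi^\lambda)=\frac{\chi^\lambda(1)}{|\cO_\lambda|}\sum_{M\in\cO_\lambda}Y_{G(M)}.$$
In particular, the coefficients of $\rho\,\ch(\chi^\lambda)$ in the fundamental quasisymmetric basis are nonnegative integers.
\end{corollary}

\begin{example}
For $q=2$ and $n=3$, the image of $\One_3$ is the sum of all five $\bm_\pi$, and
\begin{align*}
\ch(\chi^{12|3})&=\bm_{1|2|3}+\bm_{13|2}+\bm_{1|23}, & \ch(\chi^{123})&=\bm_{1|2|3}+\bm_{13|2},\\
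\ch(\chi^{1|23})&=\bm_{1|2|3}+\bm_{13|2}+\bm_{12|3}, & \ch(\chi^{13|2})&=2\bm_{1|2|3}+\bm_{12|3}+\bm_{1|23}.
\end{align*}
The determinant is $\pm2$, so $\ch$ itself is not invertible over $\ZZ$.
\end{example}

\subsection{An isomorphism over $\ZZ$}

Let $S$ be the antipode of $\SC$. For $f\in\SC_n$ and a decomposition of $[n]$ into subsets $A,B,\ldots$, write $f_A\otimes f_B\otimes\cdots$ for the corresponding restriction of $f$, with a summation understood. For $n\geq1$, put
$$P(f)=\sum_{1\in A\subseteq[n]}f_A\cdot S(f_{A^c}).$$
The device of singling out the part that contains $1$ is the one used for $\NC$ by Lauve and Mastnak \cite{LM}; see also \cite{BBT}.

\begin{lemma}\label{Primitive}
The element $P(f)$ is primitive.
\end{lemma}

\begin{proof}
Cocommutativity gives $\Delta\circ S=(S\otimes S)\circ\Delta$. Since restriction is transitive,
$$\Delta P(f)=\sum_{A\sqcup B\sqcup C\sqcup D=[n],\ 1\in A\cup B}f_A\cdot S(f_C)\otimes f_B\cdot S(f_D).$$
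Consider the terms with $1\in A$, and fix $A$ and $C$. By the antipode axiom, the sum over $B$ and $D$ vanishes unless $B\cup D=\emptyset$. These terms therefore add up to $P(f)\otimes1$. In the same way, the terms with $1\in B$ add up to $1\otimes P(f)$.
\end{proof}

\begin{theorem}\label{Integral}
For every $q$ there is an isomorphism $\Phi:\SC_\ZZ\to\NC^{(q-1)}_\ZZ$ of Hopf algebras over $\ZZ$. For $q=2$ it can be chosen so that $\rho\circ\Phi=\rho\circ\ch$.
\end{theorem}

\begin{proof}
Identify $\NC^{(q-1)}_\ZZ$ with the $\ZZ$-span $K$ of the $\kappa_\lambda$. By (\ref{kRules}), $\kappa_\mu\cdot\kappa_\nu$ is $\kappa_{\mu|\nu}$ plus terms with more arcs. So $K$ is freely generated as a ring by the $\kappa_\lambda$ with $\lambda$ atomic.

Both $\SC_\ZZ$ and $K$ are stable under the product and the maps $\Delta_A$, hence under $S$ and $P$. In either ring, $P(f)$ is congruent to $f$ modulo products of elements of positive degree. It follows by induction on the degree that the $P(\chi^\lambda)$, with $\lambda$ atomic, generate $\SC_\ZZ$, and comparing ranks shows that they generate it freely. Likewise the $P(\kappa_\lambda)$ freely generate $K$. All these generators are primitive, so $P(\chi^\lambda)\mapsto P(\kappa_\lambda)$ extends to a Hopf isomorphism.

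Now let $q=2$, let $\sigma_n$ be the partition of $[n]$ with one block, and put
$$g_n=2^{n-1}\kappa_{\sigma_n}=\prod_{i=1}^{n-1}\big(1-(-1)^{u_{i,i+1}}\big)=\sum_{\lambda\subseteq\sigma_n}(-1)^{|\lambda|}\chi^\lambda,$$
where the sum is over subsets of the arcs of $\sigma_n$. The element $g_n$ is primitive, it is congruent to $\pm\chi^{\sigma_n}$ modulo products, and $\langle g_n,\One_n\rangle=1$. The primitive elements of degree $n$ in $\Sym$ are the multiples of $p_n$, so $\rho\,\ch(g_n)=p_n$. For the same reason, $\rho\,\ch(P(\chi^\lambda))=a_\lambda p_n$ and $\rho(P(\kappa_\lambda))=b_\lambda p_n$ for some integers $a_\lambda$ and $b_\lambda$. Define
$$\Phi(g_n)=\bm_{\sigma_n},\qquad \Phi\big(P(\chi^\lambda)-a_\lambda g_n\big)=P(\kappa_\lambda)-b_\lambda\bm_{\sigma_n}\quad\text{for atomic $\lambda\in\cS_n(2)\setminus\{\sigma_n\}$}.$$
This again matches two free generating sets of primitive elements. The maps $\rho\circ\Phi$ and $\rho\circ\ch$ both send $g_n$ to $p_n$ and the other generators to $0$, so they agree.
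\end{proof}

\begin{remark}
We do not know whether one isomorphism can be invertible over $\ZZ$ and also positive in the basis $\bk_\mu$.
\end{remark}

\section{Schur positivity}

This section shows that no isomorphism over $\ZZ$ is Schur positive, and then constructs isomorphisms over $\QQ$ that are Schur positive for arcs of bounded length. The obstruction uses only Schur functions with at most two rows, and it exists for every $q$.

\subsection{Two-row coefficients}

Let $\Psi:\SC\to\Sym$ be a Hopf morphism, and let $\zeta(\chi)$ be the value of $\Psi(\chi)$ at $(1,0,0,\ldots)$. Then $\zeta$ is multiplicative. For $\chi\in\SC_n$, compatibility with the coproduct shows that the coefficient of $x_1^kx_2^{n-k}$ in $\Psi(\chi)$ is
$$a_k(\chi)=\sum_{|A|=k}(\zeta\otimes\zeta)(\Delta_A\chi).$$
The coefficient of $s_{(n)}$ is $a_0(\chi)=\zeta(\chi)$, and for $1\leq k\leq n/2$ the coefficient of $s_{(n-k,k)}$ is $a_k(\chi)-a_{k-1}(\chi)$. So if $\Psi(\chi)$ is Schur positive, then
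\begin{equation}\label{Unimodal}
0\leq a_0(\chi)\leq a_1(\chi)\leq\cdots\leq a_{\lfloor n/2\rfloor}(\chi).
\end{equation}

Let $\zeta_0(\chi)=\langle\chi,\One_n\rangle$, which is also multiplicative, and let $b_k(\chi)$ be defined like $a_k(\chi)$ with $\zeta_0$ in place of $\zeta$. For $q=2$ these numbers belong to $\Psi=\rho\circ\ch$. Say that $A$ \emph{splits} $M$ if every edge of $G(M)$ joins $A$ to $A^c$. By (\ref{Orbit}) and (\ref{Average}),
\begin{equation}\label{bk}
b_k(\chi^\lambda)=\chi^\lambda(1)\sum_{|A|=k}\Pr(A\text{ splits }M),
\end{equation}
where $M$ is uniform in $\cO_\lambda$.

Call $\lambda\in\cS_n(q)$ a \emph{bridge} if it is $\{1\arc{a}n\}$ or $\{1\arc{a}c,\ c\arc{a'}n\}$. The points of $[n]$ that are not endpoints of its arcs are its \emph{inner points}.

\begin{lemma}\label{Bridges}
Let $\lambda\in\cS_n(q)$ with $n\geq3$.
\begin{enumerate}
\item[(a)] If $\lambda$ is atomic and $b_1(\chi^\lambda)\neq0$, then $\lambda$ is a bridge.
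\item[(b)] If $\lambda$ is a bridge with $k$ inner points and $n\geq4$, then $b_2(\chi^\lambda)-b_1(\chi^\lambda)$ equals $2k-2$ if $\lambda$ has one arc, and $k$ if it has two.
\item[(c)] If $\lambda$ is a bridge and $\mu$ is obtained by deleting an inner point $j$, then the restriction of $\chi^\lambda$ to the rows and columns in $[n]\setminus\{j\}$ is $q\chi^\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (\ref{bk}), some $M\in\cO_\lambda$ is supported on row $c$ and column $c$, for some $c$. The highest nonzero entry of column $c$ can be used to clear that column, and the rightmost nonzero entry of row $c$ can be used to clear that row. These operations stay inside $\cO_\lambda$. So $\lambda$ has at most two arcs, and each has $c$ as an endpoint. An atomic $\lambda$ of this form is a bridge.

For (b) and (c), we describe a uniform element $M$ of $\cO_\lambda$ by taking $L$ and $L'$ uniform. An arc $i\arc{a}j$ of a bridge contributes the entries
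$$M_{st}=a\,y_sz_t\qquad(i\leq s<t\leq j),$$
where $y_i=z_j=1$, and the $y_s$ and $z_s$ attached to all the inner points $s$ are independent and uniform in $\FF_q$. All other entries are zero. Also $\chi^\lambda(1)=q^k$. Deleting an inner point leaves the same model for $\mu$, so (c) follows from (\ref{Orbit}).

(b) A set that splits $M$ must separate the two ends of each arc. Suppose $\lambda$ has one arc. The possible sets of size at most $2$ are $\{1\}$, $\{n\}$, $\{1,j\}$ and $\{j,n\}$, with $j$ inner. The set $\{1\}$ splits $M$ if and only if $y_s=0$ for all inner $s$. The set $\{1,j\}$ splits $M$ if and only if $z_j=0$ and $y_s=0$ for all inner $s\neq j$. The other two cases are symmetric. Each event has probability $q^{-k}$, so $b_1=2$ and $b_2=2k$.

Suppose $\lambda$ has two arcs meeting at $c$. The possible sets are now $\{c\}$, $\{c,j\}$ with $j$ inner, and $\{1,n\}$. For each of them, every inner point $s$ is on the same side as exactly one end of the arc above it. The set splits $M$ if and only if $z_s=0$ whenever this is the left end, and $y_s=0$ whenever it is the right end. Again each event has probability $q^{-k}$, so $b_1=1$ and $b_2=k+1$.
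\end{proof}

Next we introduce the characters that violate (\ref{Unimodal}). For $\bn=(n_1,n_2,n_3)$, divide $[n_1+n_2+n_3]$ into consecutive intervals $I_1,I_2,I_3$ of sizes $n_1,n_2,n_3$. Let $H_\bn$ be the union of the complete graphs on $I_1\cup I_2$ and on $I_2\cup I_3$, and put
$$\xi_\bn=\sum_{G(M)\subseteq H_\bn}\vartheta_M.$$
By (\ref{Support}), the matrices in this sum form a union of orbits. Hence $\xi_\bn$ is a nonnegative combination of supercharacters.

\begin{lemma}\label{Failure}
There is a $\lambda\in\cS_{72}(q)$ with $b_{24}(\chi^\lambda)>b_{36}(\chi^\lambda)$.
\end{lemma}

\begin{proof}
It suffices to prove the inequality for $\xi=\xi_{(24,24,24)}$. By (\ref{Average}), $b_k(\xi)=\sum_{|A|=k}q^{e(A)}$, where $e(A)$ is the number of edges of $H_{(24,24,24)}$ between $A$ and $A^c$. Writing $|A\cap I_j|=12+d_j$, we have
$$e(A)=\big(24^2-(d_1+d_2)^2\big)+\big(24^2-(d_2+d_3)^2\big)-\big(12^2-d_2^2\big).$$
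Taking $A=I_2$ shows that $b_{24}(\xi)\geq q^{1152}$. If $|A|=36$, then $d_1+d_2+d_3=0$, and so
$$e(A)=1008-d_1^2-d_3^2+d_2^2\leq1008+\tfrac12d_2^2\leq1080.$$
Thus $b_{36}(\xi)<2^{72}q^{1080}\leq q^{1152}$.
\end{proof}

\subsection{The obstruction over $\ZZ$}

Call a symmetric function \emph{integrally Schur positive} if its Schur coefficients are nonnegative integers. Write $\chi^a$ for the supercharacter of $\UT_2(q)$ indexed by $\{1\arc{a}2\}$.

\begin{proposition}\label{Rigid}
Let $\Psi:\SC\to\Sym$ be a Hopf morphism with $\Psi(\One_1)=p_1$ and $\Psi(\chi^a)=2e_2$ for all $a\in\FF_q^\times$. If $\Psi(\chi^\lambda)$ is integrally Schur positive in all degrees up to $N+1$, then $\zeta=\zeta_0$ in all degrees up to $N$.
\end{proposition}

\begin{proof}
Suppose not, and let $n\leq N$ be the least degree in which $\delta=\zeta-\zeta_0$ is nonzero. The hypotheses give $n\geq3$. Let $\lambda\in\cS_n(q)$. If $\lambda$ is not atomic, then $\delta(\chi^\lambda)=0$ by multiplicativity. If $\lambda$ is atomic, then $\zeta_0(\chi^\lambda)=0$, so $\delta(\chi^\lambda)=a_0(\chi^\lambda)$ is a nonnegative integer. Since $a_1(\chi^\lambda)$ involves $\zeta$ only in degrees less than $n$, (\ref{Unimodal}) gives
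$$\delta(\chi^\lambda)\leq a_1(\chi^\lambda)=b_1(\chi^\lambda).$$
So $\delta\geq0$ on all supercharacters of degree $n$, and by Lemma \ref{Bridges}(a) there is a bridge $\lambda$ with $\delta(\chi^\lambda)\geq1$.

Choose a longest arc of this bridge, and let $r$ be the number of inner points beneath it. Insert one more inner point beneath that arc, and let $\chi\in\SC_{n+1}$ be the supercharacter of the resulting bridge. The number $a_2(\chi)$ involves $\zeta$ only in degrees $2$ and $n-1$, so $a_2(\chi)=b_2(\chi)$. On the other hand,
$$a_1(\chi)=b_1(\chi)+\sum_{j=1}^{n+1}\delta\big(\Res_{[n+1]\setminus\{j\}}\chi\big)\geq b_1(\chi)+q(r+1).$$
Indeed, each restriction is a nonnegative combination of supercharacters, and by Lemma \ref{Bridges}(c) at least $r+1$ of them equal $q\chi^\lambda$. As $n+1\geq4$, (\ref{Unimodal}) gives $a_1(\chi)\leq a_2(\chi)$, and therefore
$$2(r+1)\leq b_2(\chi)-b_1(\chi).$$
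By Lemma \ref{Bridges}(b), the right side equals $2r$ if the bridge has one arc, and is at most $2r+1$ if it has two. This is a contradiction.
\end{proof}

\begin{theorem}\label{Obstruction}
Let $q$ be arbitrary, and let $\Psi:\SC\to\Sym$ be a surjective Hopf morphism such that $\Psi(\One_1)=p_1$ and $\Psi(\chi^a)$ is independent of $a$. Then there is a $\lambda\in\cS_n(q)$, with $n\leq73$, for which $\Psi(\chi^\lambda)$ is not integrally Schur positive.
\end{theorem}

\begin{proof}
Suppose there is no such $\lambda$. The element $\chi^a-\One_1\cdot\One_1$ is primitive, so for some scalar $c$,
$$\Psi(\chi^a)=p_1^2+cp_2=(1+c)s_{(2)}+(1-c)s_{(1,1)}.$$
Integral Schur positivity gives $c\in\{-1,0,1\}$, and surjectivity in degree $2$ gives $c\neq0$. The involution $\omega$ is a Hopf automorphism that permutes the Schur functions, fixes $p_1$ and negates $p_2$. We may therefore assume that $c=-1$, which means that $\Psi(\chi^a)=2e_2$. By Proposition \ref{Rigid}, $a_k=b_k$ on $\SC_{72}$ for all $k$. Now Lemma \ref{Failure} contradicts (\ref{Unimodal}).
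\end{proof}

\begin{corollary}\label{NoSchur}
Let $q=2$. There is no Hopf isomorphism $\Phi:\SC\to\NC$ with $\Phi(\One_1)=\bm_1$ such that every $\rho\Phi(\chi^\lambda)$ is integrally Schur positive. In particular, no isomorphism $\SC_\ZZ\to\NC_\ZZ$ makes all supercharacters Schur positive.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Obstruction} to $\rho\circ\Phi$. An isomorphism over $\ZZ$ gives integer Schur coefficients and sends $\One_1$ to $\pm\bm_1$, and positivity forces the sign $+$.
\end{proof}

\begin{remark}
Averaging over conjugation by diagonal matrices is a Hopf morphism from $\SC$ onto the Hopf algebra of the coarser theory of \cite{BT}, which is isomorphic to $\NC$ for every $q$. All the $\chi^a$ have the same average. So Corollary \ref{NoSchur} holds in that theory for every $q$, with the averages of the $\chi^\lambda$ in the role of the supercharacters.
\end{remark}

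\subsection{Arcs of bounded length}

In this section $q=2$. For a positive integer $m$, the rule $\bp_\pi\mapsto m^{\ell(\pi)}\bp_\pi$, where $\ell(\pi)$ is the number of blocks, defines a Hopf automorphism of $\NC$. Let $\ch_m$ be $\ch$ followed by this automorphism. Then $\rho\,\ch_m(\chi)=(\rho\,\ch(\chi))[mX]$, where $f[mX]$ is obtained from $f$ by repeating each variable $m$ times, or equivalently by replacing each $p_j$ with $mp_j$.

The positivity of $Z(U)$ in the next proof is the standard polymer gas argument, as used by Sokal \cite{So} to bound the zeros of chromatic polynomials.

\begin{lemma}\label{Polymer}
If a graph $G$ has maximum degree at most $D$ and $m\geq24D$, then $X_G[mX]$ is Schur positive.
\end{lemma}

\begin{proof}
Let $G$ have vertex set $[n]$. For $B\subseteq[n]$, let $t_B$ be the sum of $(-1)^{|E|}$ over the sets $E$ of edges of $G$ that form a connected graph with vertex set $B$. Then $X_G=\sum_\pi\prod_{B\in\pi}t_Bp_{|B|}$ \cite[Theorem 2.5]{St}. By Whitney's broken circuit theorem, $|t_B|$ is at most the number of spanning trees of the subgraph induced on $B$.

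Write $m^{1-|B|}t_B=\epsilon_Bw_B$ with $\epsilon_B=\pm1$ and $w_B\geq0$. Below, $\cF$ runs over families of disjoint subsets of size at least $2$, and $U_\cF$ is the set of vertices not covered by $\cF$. Put
$$Z(U)=\sum_{\cF\text{ in }U}\ \prod_{B\in\cF}(-w_B).$$
Substituting $\epsilon_Bp_{|B|}=(p_1^{|B|}+\epsilon_Bp_{|B|})-p_1^{|B|}$ gives
$$m^{-n}X_G[mX]=\sum_\cF p_1^{|U_\cF|}\prod_{B\in\cF}w_B\epsilon_Bp_{|B|}=\sum_\cF Z(U_\cF)\,p_1^{|U_\cF|}\prod_{B\in\cF}w_B\big(p_1^{|B|}+\epsilon_Bp_{|B|}\big).$$
Each $p_1^j\pm p_j$ is Schur positive, because the values of a character of the symmetric group are bounded by its degree. So it suffices to show that $Z(U)>0$ for all $U$.

A subtree of $G$ with $j$ edges that contains a given vertex $v$ is the image of a rooted plane tree with $j$ edges. There are at most $4^j$ plane trees and at most $D^j$ images of each. Hence
$$\sum_{B\ni v,\ |B|\geq2}2^{|B|-1}w_B\leq\sum_{j\geq1}(8D/m)^j\leq\frac12.$$
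We prove by induction on $|U|$ that $Z(U)\geq\frac12Z(U\setminus\{v\})>0$ for $v\in U$, starting from $Z(\emptyset)=1$. If $v\in B\subseteq U$, the inductive hypothesis gives $Z(U\setminus B)\leq2^{|B|-1}Z(U\setminus\{v\})$. Therefore
$$Z(U)=Z(U\setminus\{v\})-\sum_{v\in B\subseteq U,\ |B|\geq2}w_BZ(U\setminus B)\geq\tfrac12Z(U\setminus\{v\}),$$
which completes the induction.
\end{proof}

\begin{theorem}\label{Bounded}
Let $q=2$, $k\geq1$ and $m\geq48k$. Then $\ch_m:\SC\to\NC$ is a Hopf isomorphism defined over $\QQ$, and $\rho\,\ch_m(\chi^\lambda)$ is integrally Schur positive whenever all arcs of $\lambda$ have length at most $k$.
\end{theorem}

\begin{proof}
By (\ref{Support}), $G(M)$ has maximum degree at most $2k$ for every $M\in\cO_\lambda$. Positivity follows from Corollary \ref{Chromatic} and Lemma \ref{Polymer}. The coefficients are integers because $f\mapsto f[mX]$ preserves symmetric functions with integer coefficients.
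\end{proof}

The dependence of $m$ on $k$ cannot be removed. To see this we use the Edrei--Thoma theorem \cite{Th}: if $F(z)=1+\sum_{j\geq1}f_jz^j$ and the specialization $h_j\mapsto f_j$ is nonnegative on all Schur functions, then
$$F(z)=e^{\gamma z}\prod_i\frac{1+\beta_iz}{1-\alpha_iz},$$
with $\gamma,\alpha_i,\beta_i\geq0$ and $\sum_i(\alpha_i+\beta_i)<\infty$.

\begin{proposition}
For every $m$ there is a $\lambda$ such that $\rho\,\ch_m(\chi^\lambda)$ is not Schur positive.
\end{proposition}

\begin{proof}
Suppose not. Then every $\rho\,\ch_m(\xi_\bn)$ is Schur positive. Let $E(\bn)=\binom{n_1+n_2}{2}+\binom{n_2+n_3}{2}-\binom{n_2}{2}$ be the number of edges of $H_\bn$. For a positive integer $\tau$, put
$$w(\bn)=\frac{2^{\tau n_2-E(\bn)}}{n_1!\,n_2!\,n_3!}\qquad\text{and}\qquad W(z)=\sum_\bn w(\bn)z^{n_1+n_2+n_3}=\sum_{k\geq0}W_kz^k.$$
The function $W$ is entire. By (\ref{Average}), $2^{-E(\bn)}\rho\,\ch(\xi_\bn)$ is the generating function of all colorings of $H_\bn$, with a factor $1/2$ for each monochromatic edge. It follows that
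$$\sum_\bn w(\bn)\,\rho\,\ch_m(\xi_\bn)=\prod_iW(x_i)^m.$$
By the Cauchy identity, the Edrei--Thoma theorem applies to $W^m$. As $W$ is entire, it therefore has the form $e^{\gamma z}\prod_i(1+\beta_iz)$ with $\gamma,\beta_i\geq0$. Its coefficients, which are positive, are then log-concave, so $W_{4\tau}^2\geq W_{3\tau}W_{5\tau}$.

Now let $\tau\to\infty$ and $k\leq5\tau$. Up to an error $O(\tau\log\tau)$, the number $\log_2W_k$ is the maximum of $\tau n_2-E(\bn)$ over $n_1+n_2+n_3=k$. For fixed $n_2$ the maximum is attained with $|n_1-n_3|\leq1$, and it equals $\tau n_2-\frac14(k+n_2)^2+\frac12n_2^2+O(\tau)$. The main term is convex in $n_2$, so
$$\log_2W_k=\max\big(-\tfrac14k^2,\ \tau k-\tfrac12k^2\big)+O(\tau\log\tau).$$
For $k=3\tau,4\tau,5\tau$ the main terms are $-\frac32\tau^2$, $-4\tau^2$ and $-\frac{25}{4}\tau^2$. Thus $W_{4\tau}^2<W_{3\tau}W_{5\tau}$ for large $\tau$, a contradiction.
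\end{proof}

\begin{remarks}\hfill
\begin{enumerate}
\item[(a)] The map $\ch_m$ has integer coefficients, but it sends $\One_1$ to $m\,\bm_1$. Dividing it by $m^n$ in degree $n$ gives a Hopf isomorphism that sends $\One_1$ to $\bm_1$, but has denominators. For $m\geq48\cdot72$, both maps are Schur positive in all degrees up to $73$. So neither the normalization nor the integrality can be dropped from Theorem \ref{Obstruction}.
\item[(b)] It remains open whether some isomorphism $\SC\to\NC$ over $\CC$ makes every supercharacter Schur positive. By Theorem \ref{Bounded}, a proof that none exists would have to use arcs of unbounded length.
\end{enumerate}
\end{remarks}

\end{document}
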